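\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
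\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{When are quasimap spaces critical loci?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the symplectic quotient of an arbitrary symplectic representation $M$ of a connected reductive group. We give a parity condition on the character of $M$ under which all spaces of based quasimaps from $\PP^1$ to $X$ are global critical loci, and we show that it is sharp. For unbased quasimaps from a curve of positive genus, the sharp condition is that $M$ be of cotangent type.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note asks which symplectic quotients $X$ have quasimap spaces that are global critical loci. Let $\QM^p_d(X)$ be the space of degree $d$ quasimaps from $\PP^1$ to $X$ with value $p$ at $\infty$. Tamagni \cite{Ta} proved that it is a critical locus when $X$ is a Nakajima variety with stability parameter $(-1,\dots,-1)$. Botta and Tamagni \cite{BT} lifted this to an equivalence of $(-1)$-shifted symplectic stacks, and found a second presentation on a bundle of infinite rank over $\Bun_G(\PP^1)$. In both papers the curve is $\PP^1$, and $X$ comes from a representation of \emph{cotangent type}, $M=N\oplus N^\vee$. We allow any connected reductive group $G$, any symplectic representation $M$, any stability character $\theta$, and any curve.

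A small example shows what to expect. Take
\[
G=SL_2\times\mathbb G_m,\qquad M=\Sym^n\CC^2\oplus N\oplus N^\vee,\qquad N=\End(\CC^2),
\]
with $n$ odd. Here $SL_2$ acts on $N$ by left multiplication, $\mathbb G_m$ scales $N$ and fixes $\Sym^n\CC^2$, and $\theta$ is the projection to $\mathbb G_m$.

\begin{theorem}\label{thm:example}
If $n\equiv3\pmod 4$, then $\QM^p_d(X)$ is a critical locus for all $p$ and $d$. If $n\equiv1\pmod4$ and $p=(0,\mathrm{id},0)$, then for all large $d$ the space $\QM^p_d(X)$ is not isomorphic to the critical locus of any function on any smooth algebraic stack.
\end{theorem}

In general, write the character of $M$ as a polynomial in the fundamental characters. Let $a(M)$ be the vector of its partial derivatives with respect to the \emph{symplectic} fundamental characters, evaluated at the identity and reduced modulo $2$. The main results, Theorems \ref{thm:line} and \ref{thm:curves}, say the following.
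\begin{enumerate}
\item Based quasimaps from $\PP^1$ form a critical locus in every degree if and only if $a(M)=0$.
\item Unbased twisted quasimaps from a curve of positive genus form a critical locus in every degree if and only if $M$ is of cotangent type.
\item For $M$ of cotangent type there is an explicit derived critical locus presentation on every curve, based along any divisor.
\end{enumerate}
The existence statements need no further hypothesis. The two converses assume that a central cocharacter contracts a stable point to the origin; in the based case this point is $p$. Some such assumption is needed to have enough quasimaps, and it can always be arranged by adding a factor $\mathbb G_m$ and a summand of cotangent type, as in the example.

The condition $a(M)=0$ holds for all Nakajima varieties, and also for orthosymplectic quivers with even-dimensional orthogonal spaces. It is not implied by the anomaly cancellation condition of \cite{BDFRT}, which concerns the square root of a determinant line bundle (see also \cite{KKPS}). For instance, it fails for the $56$-dimensional representation of $E_7$.

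The proofs study the index complex of $M$ on the stack of $G$-bundles. When its Witt class vanishes we build a potential, using Mumford's model of such a complex by two isotropic subbundles \cite{Mu}. This is a finite-dimensional substitute for Gaiotto's generating function (see \cite{GR}), and is analogous to the Giroux--Latour criterion for real Lagrangian immersions \cite{La}. Conversely, a potential forces the $K$-theory class of the complex to have the form $y-y^\vee$, and we determine when this is possible. The problem of polarizing this index class on the loop group appears in Teleman's work on Coulomb branches \cite{Te}. The construction for cotangent type is the closest to known results. It adapts the shifted cotangent description of \cite{GR} and dimensional reduction (see \cite{Kj}), and is a finite-dimensional relative of the second model of \cite{BT}.

\section{Preliminaries}

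We work over $\CC$.

\subsection{Symplectic quotients}

Let $G$ be a connected reductive group and $(M,\omega)$ a symplectic representation, with moment map $\langle\mu(m),\xi\rangle=\frac12\omega(m,\xi m)$. Fix a character $\theta$. A point $m$ is \emph{stable} if $\langle\theta,\lambda\rangle>0$ for every nontrivial cocharacter $\lambda$ such that $\lim_{s\to0}\lambda(s)m$ exists. The stable points form an open set and have finite stabilizers \cite{Ki}. Put $X=[\mu^{-1}(0)^{st}/G]$.

We also allow a torus $A$ to act on $M$, commuting with $G$ and scaling $\omega$ by a character $\hbar$. Let $M_0$ be the sum, with one copy of each, of the irreducible symplectic representations of $G$ that have odd multiplicity in $M$. Then there is an orthogonal decomposition of $G\times A$-modules
\begin{equation}\label{eq:normal}
M\simeq (M_0\otimes\hbar^{1/2})\oplus\bigl(N\oplus N^\vee\otimes\hbar\bigr).
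\end{equation}
Indeed, $\omega$ pairs the isotypic component of $U\otimes\chi$ with that of $U^\vee\otimes\hbar\chi^{-1}$. If they coincide, then $U$ is self-dual and $\chi$ is the unique square root of $\hbar$. The multiplicity space is then symplectic for $U$ orthogonal and orthogonal for $U$ symplectic. Splitting off a maximal hyperbolic subspace gives \eqref{eq:normal}. Thus $M$ is of cotangent type exactly when $M_0=0$. The connected center of $G$ acts trivially on $M_0$.

Let $2\rho^\vee$ be the sum of the positive coroots. Recall that a self-dual irreducible representation $V(\nu)$ of highest weight $\nu$ is symplectic if and only if $\langle\nu,2\rho^\vee\rangle$ is odd.

\subsection{Quasimaps to symplectic quotients}

\subsubsection{Quasimap data}\label{sec:data}

Let $C$ be a smooth connected projective curve and $D$ an effective divisor, possibly zero. Fix an $A$-bundle on $C$, the \emph{twist}, whose line bundle associated with $\hbar$ is identified with $K_C(2D)$. For a $G$-bundle $P$ and a $G\times A$-module $U$, write $U_P$ for the associated bundle. Let $\Bun_G(C,D)$ be the smooth stack of $G$-bundles with a \emph{framing}, that is, a trivialization on $D$. Fix a section $p$ of $M_{\mathrm{triv}}|_D$ with $\mu(p)=0$.

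The stack $\Map^p$ parameterizes framed bundles $P$ together with
\[
\varphi\in H^0(C,M_P),\qquad \mu(\varphi)=0,\qquad \varphi|_D=p .
\]
Its open substack $\QM^p_d(X)$ consists of the pairs such that $\varphi$ is generically stable and $P$ has topological type $d\in\pi_1(G)$. It is a Deligne--Mumford stack. By the \emph{based line} we mean the setting of \cite{Ta}: $C=\PP^1$, $D=\infty$, $A$ is trivial, $K_C(2D)$ is trivialized by $dz$, and $p$ is stable. In that case generic stability is automatic.

Imposing the equations in the derived sense gives the usual derived enhancement. With $\pi$ the projection along $C$, its tangent complex is
\begin{equation}\label{eq:tangent}
\mathbb T=R\pi_*\Bigl(\bigl[\g_P\to M_P\to\g_P^\vee\otimes K_C(2D)\bigr](-D)\Bigr),
\end{equation}
where $M_P$ is in degree $0$. Serre duality gives $\mathbb T^\vee\simeq\mathbb T[1]$, so $\mathbb T$ has amplitude $[0,1]$ on $\QM^p_d(X)$.

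We say that $\QM^p_d(X)$ \emph{is a critical locus} if, as a classical stack, it is isomorphic to $\Crit(f)$ for a regular function $f$ on a smooth algebraic stack. The ambient stack can then be replaced by its Deligne--Mumford locus, which is open and contains $\Crit(f)$. If $D\ne0$ and the ambient stack is representable over $\Bun_G(C,D)$, this locus is an algebraic space, because automorphism groups of framed bundles are unipotent.

\subsubsection{Fixing the degree}

The next lemma is a variant of the boundedness theorem of \cite{CKM}.

\begin{lemma}\label{lem:bounded}
The image of $\QM^p_d(X)$ lies in a quasi-compact open substack $S$ of the component of $\Bun_G(C,D)$ of type $d$.
\end{lemma}

\begin{proof}
Let the dominant rational cocharacter $\delta$ be the Harder--Narasimhan type of $P$. The canonical reduction filters $M_P$ by semistable pieces \cite{RR}. Their slopes differ from the numbers $\langle\nu,\delta\rangle$, for $\nu$ a weight of $M$, by at most a constant $c$ depending on the twist. So $\varphi$ takes values in the sum of the weight spaces with $\nu\in\Sigma=\{\nu:\langle\nu,\delta\rangle\ge-c\}$, and this sum contains a stable point.

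Hence every $\lambda\neq0$ that is nonnegative on $\Sigma$ has $\langle\theta,\lambda\rangle>0$. The polyhedron cut out by $\langle\nu,\cdot\rangle\ge-c$ for $\nu\in\Sigma$ and by $\langle\theta,\cdot\rangle=\langle\theta,d\rangle$ is therefore bounded, and it contains $\delta$. There are finitely many $\Sigma$, so finitely many $\delta$ occur.
\end{proof}

From now on $S$ denotes a quasi-compact open substack of one component of $\Bun_G(C,D)$. It is the quotient of a smooth quasi-projective variety by a linear algebraic group. So every coherent sheaf has a finite resolution by vector bundles \cite{Th}, on $S$, on $S\times C$, and on open substacks of affine bundles over $S$.

\subsection{The parity invariant}

Let $G^{sc}$ be the simply connected cover of the derived group of $G$, with fundamental representations $V_i=V(\varpi_i)$, $1\le i\le r$. Its representation ring is $\ZZ[V_1,\dots,V_r]$, so $[M]=F_M(V_1,\dots,V_r)$ for a unique polynomial $F_M$. For each $i$ such that $V_i$ is symplectic, put
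\begin{equation}
a_i(M)=\frac{\partial F_M}{\partial V_i}(\dim V_1,\dots,\dim V_r)\bmod 2,
\end{equation}
and let $a(M)=(a_i(M))_i$. This is additive in $M$. Duality permutes the $V_j$ and fixes the symplectic ones, and symplectic representations have even dimension. Hence
\begin{equation}\label{eq:rules}
a(N\oplus N^\vee)=0,\qquad a(U\otimes U')=\dim U'\cdot a(U)
\end{equation}
for any $N$, any symplectic $U$ and any orthogonal $U'$. In particular $a(M)=a(M_0)$.

For a cocharacter $\zeta$ of the center of $G$, let $M_+\subset M$ be the sum of its positive weight spaces. Since $\mu$ is $\zeta$-invariant, it vanishes on $M_+$. We write $k\zeta$ also for the class of $\zeta^k$ in $\pi_1(G)$. We can now state the main results.

\begin{theorem}\label{thm:line}
Consider quasimaps from the based line, for arbitrary $G$, $M$ and $\theta$.
\begin{enumerate}
\item[(a)] If $a(M)=0$, then for every $p$ and $d$ the space $\QM^p_d(X)$ is the critical locus of a function on a smooth algebraic space of finite type.
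\item[(b)] If $a(M)\ne0$ and $p\in M_+$ for a central cocharacter $\zeta$, then for all large $k$ the space $\QM^p_{k\zeta}(X)$ is not a critical locus.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:curves}
Let $G$, $M$, $\theta$, the curve $C$ and the twist be arbitrary.
\begin{enumerate}
\item[(a)] If $M$ is of cotangent type, then for every $D$, $p$ and $d$ the derived enhancement of $\QM^p_d(X)$ is the derived critical locus of the function \eqref{eq:potential} on a smooth Deligne--Mumford stack of finite type.
\item[(b)] Suppose that $C$ has positive genus, $D=0$, and $M_+$ contains a stable point for a central cocharacter $\zeta$. If $M$ is not of cotangent type, then for all large $k$ the stack $\QM_{k\zeta}(X)$ is not a critical locus.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:line}(a) concerns classical spaces, as does the theorem of \cite{Ta}, and we do not compare shifted symplectic forms. For $M$ not of cotangent type we give no criterion for other pairs $(C,D)$.

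\subsection{Witt groups}

We use Balmer's Witt groups $W^i$, $i\in\ZZ/4$, of bounded derived categories with duality \cite{Ba1,Ba2}. Orthogonal bundles have classes in $W^0$ and symplectic bundles in $W^2$. Classes in $W^1(S)$ are represented by complexes with an isomorphism $\cK\simeq\cK^\vee[-1]$ of the same symmetry type as on the fiber of a symmetric map $\cE\to\cE^\vee$. Duality-preserving functors and tensor products act on these groups. They are killed by $2$, since $-1$ is a square. We need two theorems of Balmer.
\begin{enumerate}
\item[(W1)] The fiber of a symmetric morphism $L\to L^\vee$ of complexes carries a form, well defined up to isometry. A form has class zero in $W^1$ if and only if it is isometric to such a fiber.
\item[(W2)] If $\mathcal D'\subset\mathcal D$ is a thick subcategory stable under duality, then $W^i(\mathcal D')\to W^i(\mathcal D)\to W^i(\mathcal D/\mathcal D')$ is exact.
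\end{enumerate}

\begin{lemma}\label{lem:twoterm}
If $\cK$ has amplitude $[0,1]$ and class zero in $W^1(S)$, then it is isometric to $[\cE\to\cE^\vee]$, where $\cE$ is a vector bundle, the differential is symmetric, and the form is the evaluation pairing.
\end{lemma}

\begin{proof}
By (W1), $\cK$ is the fiber of a symmetric $q:L\to L^\vee$. Replace $L$ by a bounded complex of vector bundles on which $q$ is a chain map, and replace $q$ by $\frac12(q+q^\vee)$. The fiber is then a strictly self-dual complex with terms $\cK^i=L^i\oplus(L^{1-i})^\vee$. By the amplitude assumption $\cE=\operatorname{coker}(\cK^{-1}\to\cK^0)$ is a vector bundle, and its dual is $\ker(\cK^1\to\cK^2)$. Truncation gives the isometry.
\end{proof}

For complexes on $S\times\PP^1$ put $\gamma(x)=R\pi_*(x(-1))$. By Serre duality this induces $\gamma:W^i(S\times\PP^1)\to W^{i-1}(S)$. The next lemma follows from the computation of Witt groups of a projective line (see \cite{Wa}). We give the argument because $S$ is a stack.

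\begin{lemma}\label{lem:product}
\begin{enumerate}
\item[(a)] Let $\cV$ be a symplectic and $\cV'$ an orthogonal bundle on $S\times\PP^1$, both trivial on $S\times\infty$ as bundles with forms. Then $\gamma[\cV\otimes\cV']=\rk\cV'\cdot\gamma[\cV]$.
\item[(b)] The Witt groups of $S\times\PP^1$ for the duality $x\mapsto x^\vee(1)$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
By Beilinson's resolution, $D^b(S\times\PP^1)$ has a semiorthogonal decomposition into $\mathcal D'=\pi^*D^b(S)$ and $\mathcal D'(1)$, and $\gamma$ identifies the quotient by $\mathcal D'$ with $D^b(S)$. For $c\ne\infty$, the external product with the self-dual skyscraper $\cO_c$ gives $i_c:W^{i-1}(S)\to W^i(S\times\PP^1)$ with $\gamma i_c=1$. By (W2), $x-i_c\gamma(x)$ is pulled back from $S$. Restricting to $\infty$ gives
\[
x=\pi^*(x|_\infty)+i_c\gamma(x).
\]
With $c=0$ this says $[\cV]=i_0\gamma[\cV]$. With $c=1$ it shows that $[\cV'|_0]=\rk\cV'$ in $W^0(S)$. So $\gamma[\cV\otimes\cV']=\gamma[\cV]\cdot[\cV'|_0]=\rk\cV'\cdot\gamma[\cV]$.

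The duality in (b) exchanges $\mathcal D'$ and $\mathcal D'(1)$. A form on $x$ therefore extends uniquely to an isomorphism from the decomposition triangle of $x$ to its dual. By uniqueness this isomorphism is symmetric, so the component of $x$ in $\mathcal D'(1)$ is a Lagrangian.
\end{proof}

\section{Main construction}

We construct potentials in Sections \ref{sec:cot} and \ref{sec:witt}. The converses are proved in Sections \ref{sec:obs} and \ref{sec:tests}.

\subsection{From a polarization to a potential}\label{sec:cot}

Let $M=N\oplus N^\vee\otimes\hbar$ and $p=(x_0,y_0)$. Take $S$ from Lemma \ref{lem:bounded}. Choose an effective divisor $B$, disjoint from $D$, such that $H^1(N_P(B-D))=0$ for all $P\in S$. Then
\[
\mathcal A=\{(P,x):P\in S,\ x\in H^0(N_P(B)),\ x|_D=x_0\}
\]
is an affine bundle over $S$. The polar part of $x$ is a section $s$ of the vector bundle $\mathcal N$ on $\mathcal A$ with fiber $H^0(N_P(B)|_B)$. Let $\cU$ be the total space of $\mathcal N^\vee$. Its points are triples $(P,x,\eta)$ with $\eta\in H^0(N_P^\vee\otimes K_C|_B)$. Fix an extension $\tilde x_0$ of $x_0$ to $2D$ and put
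\begin{equation}\label{eq:potential}
\cW_p=\Res_B\langle\eta,x\rangle+\Res_D\langle y_0,x-\tilde x_0\rangle .
\end{equation}
In the second term, which we call $w$, the section $x$ is read in any trivialization of $P|_{2D}$ extending the framing. Changing the trivialization by $1+\xi$ adds $\Res_D\langle y_0,\xi x_0\rangle$, which vanishes because $\mu(p)=0$.

\begin{proof}[Proof of Theorem \ref{thm:curves}(a)]
The derived zero locus $\cY\subset\mathcal A$ of $s$ is the derived stack of pairs $(P,x)$ with $x$ a regular section and $x|_D=x_0$. Let $\cT=[\g_P\to N_P]$, in degrees $-1$ and $0$. The tangent complex of $\cY$ is $R\pi_*\cT(-D)$, so $\mathbb L_\cY=R\pi_*(\cT^\vee\otimes K_C(D))[1]$.

To lift a point of $\cY$ to the derived stack $\Map^p$ is to give a section of $\cT^\vee\otimes K_C(2D)$ extending $y_0$. Equivalently, it is to give a nullhomotopy of the image of $y_0$ under the connecting map
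\[
\partial:R\pi_*\bigl(\cT^\vee\otimes K_C(2D)|_D\bigr)\longrightarrow\mathbb L_\cY .
\]
Restriction to $2D$ maps $\cY$ to the linear stack $[H^0(N_{\mathrm{triv}}(-D)|_D)/H^0(\g(-D)|_D)]$, and $w$ is the pullback of the linear function $y_0$. The tangent map of this restriction is $R\pi_*\cT(-D)\to R\pi_*(\cT(-D)|_D)$, whose Serre dual is $\pm\partial$. Hence $dw=\pm\partial y_0$, and $\Map^p|_S$ is the stack of nullhomotopies of $dw$ in $\mathbb L_\cY$.

On the other hand, the derivative of $\cW_p$ along the fibers of $\cU\to\mathcal A$ is $s$. So the derived critical locus of $\cW_p$ is the derived zero locus, in $\mathcal N^\vee|_\cY$, of the section $dw+\langle\eta,ds\rangle$ of $\mathbb L_{\mathcal A}$. Since $\mathbb L_\cY$ is the cone of $ds:\mathcal N^\vee|_\cY\to\mathbb L_{\mathcal A}|_\cY$, this is again the stack of nullhomotopies of $dw$ in $\mathbb L_\cY$.

Finally, remove from $\cU$ the closed set of critical points that are not quasimaps, and pass to the Deligne--Mumford locus.
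\end{proof}

\subsection{From the parity condition to a potential}\label{sec:witt}

In this section we work on the based line, and $t=1/z$. Let $E=M_P$ be the universal symplectic bundle on $S\times\PP^1$, and let $\cK=\gamma(E)$ be the index complex.

\subsubsection{Vanishing lemma}

\begin{lemma}\label{lem:vanish}
If $a(M)=0$, then $[\cK]=0$ in $W^1(S)$.
\end{lemma}

\begin{proof}
Choose a central extension $G'\to G$ by a torus $T'$ such that $G'$ has derived group $G^{sc}$. The stack $\Bun_{T'}(\PP^1,\infty)$ is the discrete lattice of cocharacters of $T'$. The map $\Bun_{G'}(\PP^1,\infty)\to\Bun_G(\PP^1,\infty)$ is \'etale because $R\Gamma(\cO(-1))=0$, and surjective because bundles on $\PP^1$ reduce to a maximal torus. So it is a torsor under this lattice. The lattice acts freely on $\pi_1(G')$, so components map isomorphically to components. We may therefore lift the universal bundle on $S\times\PP^1$ to a framed $G'$-bundle of constant type.

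Let $U$ be a self-dual irreducible representation of $G^{sc}$. It extends to $G'$, uniquely up to a character, and its form then takes values in a character of $G'$. The line bundle of any character is framed, hence of the form $\cO(e)$. After tensoring with a power of $\cO(1)$, the bundle associated with $U$ becomes a bundle $\cV_U$ with a form valued in $\cO$ or in $\cO(1)$. It is trivial at $\infty$ and independent of the extension. We call $U$ \emph{untwisted} in the first case and \emph{twisted} in the second. For symplectic $U$, put $\kappa(U)=\gamma[\cV_U]$ if $U$ is untwisted, and $\kappa(U)=0$ otherwise. We claim that
\begin{equation}\label{eq:kappa}
\kappa(U)=\sum_j a_j(U)\,\kappa(V_j)
\end{equation}
for every untwisted symplectic $U=V(\nu)$.

We use induction on $\langle\nu,2\rho^\vee\rangle$. This number is odd, and a pair of distinct dual fundamental weights contributes an even number to it. So $\nu=\varpi_i+\nu'$ with $V_i$ symplectic and $U'=V(\nu')$ orthogonal. By \eqref{eq:normal},
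\[
V_i\otimes U'\simeq U\oplus U_1\oplus\dots\oplus U_l\oplus(N'\oplus N'^\vee),
\]
where the $U_k$ are irreducible and symplectic, with smaller highest weights. Extend $V_i$ and $U'$ to $G'$. The connected center acts on the product by scalars, so $G'$ preserves the decomposition, and all the forms take values in one character. Hence the $U_k$ are untwisted, and $V_i$ and $U'$ are either both untwisted or both twisted. In both cases
\[
\kappa(U)+\sum_k\kappa(U_k)=\dim U'\cdot\kappa(V_i).
\]
In the first case this is Lemma \ref{lem:product}(a). In the second the left side is $\gamma[\cV_{V_i}\otimes\cV_{U'}(-1)]$, which vanishes because $[\cV_{V_i}]=0$ by Lemma \ref{lem:product}(b). By \eqref{eq:rules} the same relation holds with $a$ in place of $\kappa$. This proves \eqref{eq:kappa}.

The summands of $M_0$ are untwisted, and $N\oplus N^\vee$ gives a hyperbolic bundle. Thus $[\cK]=\sum_ja_j(M)\kappa(V_j)=0$.
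\end{proof}

\subsubsection{The potential}

Theorem \ref{thm:line}(a) follows from Lemmas \ref{lem:bounded} and \ref{lem:vanish} and the next proposition, after shrinking the ambient stack as in Section \ref{sec:data}.

\begin{prop}\label{prop:generating}
If $[\cK]=0$ in $W^1(S)$, then $\Map^p|_S$ is the critical locus of a function on an affine bundle over $S$.
\end{prop}

\begin{proof}
\emph{Step 1: two models of $\cK$.} Choose $m\ge1$ such that $H^1(E((m-1)\infty))=0$ at all points of $S$. Put
\[
\cH=\pi_*\frac{E((m-1)\infty)}{E(-(m+1)\infty)},\qquad
\cL=\pi_*E((m-1)\infty),\qquad
\cL'=\pi_*\frac{E(-\infty)}{E(-(m+1)\infty)} .
\]
The form $\Omega(h,h')=\Res_\infty\omega(h,h')\,dz$ makes $\cH$ a symplectic bundle, and $\cL'$ is a Lagrangian subbundle. So is $\cL$, by Serre duality, Riemann--Roch and the residue theorem. The complex $[\cL\oplus\cL'\to\cH]$, with differential $(\varphi,\psi)\mapsto\varphi-\psi$, is a finite \v Cech model of $\cK$. Its form is the symmetrized cup product, which pairs $(\varphi,\psi)$ with $h$ to $\frac12\Omega(\varphi+\psi,h)$.

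Lemma \ref{lem:twoterm} gives a second model $[\cE\to\cE^\vee]$. Represent the isometry between the two by a complex $\cF$ of vector bundles in degrees $\le1$ with quasi-isomorphisms to both. After adding the acyclic summand $[\cE\xrightarrow{1}\cE]$, the map to the second model is surjective in each degree. After truncating, $\cF=[\cF^0\xrightarrow{\delta}\cF^1]$. Write
\[
(\alpha,\alpha'):\cF^0\to\cL\oplus\cL',\qquad j:\cF^1\to\cH
\]
for the map to the first model, and $v\mapsto\bar v\in\cE$, $\lambda\mapsto\bar\lambda\in\cE^\vee$ for the map to the second. The kernel of the latter is acyclic. So $\delta$ maps $\mathcal I=\ker(\cF^0\to\cE)$ isomorphically onto $\ker(\cF^1\to\cE^\vee)$.

The two forms pull back to chain maps $\cF\to\cF^\vee[-1]$ that agree in the derived category. They are then homotopic. Indeed, the complex of sheaves $\mathcal C=\mathcal{H}om(\cF,\cF^\vee[-1])$ lies in degrees $\ge-1$, so
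\[
\Gamma(\mathcal C^{-1})\to\ker\bigl(\Gamma(\mathcal C^0)\to\Gamma(\mathcal C^1)\bigr)\to\mathbb H^0(S,\mathcal C)
\]
is exact. Symmetrizing a homotopy gives a symmetric form $b$ on $\cF^1$ with
\begin{equation}\label{eq:homotopy}
\langle\bar v,\bar\lambda\rangle=\tfrac12\Omega(\alpha v+\alpha'v,\,j\lambda)+b(\delta v,\lambda).
\end{equation}

\emph{Step 2: the function.} Let $\cL'_p\subset\cH$ be the $\cL'$-torsor of jets that are regular at $\infty$ with value $p$. Put
\[
\widetilde\cU=\{(\varphi,\psi,\lambda)\in\cL\times_S\cL'_p\times_S\cF^1:\ \varphi-\psi=j\lambda\}.
\]
The sequence $0\to\cF^0\to\cL\oplus\cL'\oplus\cF^1\to\cH\to0$ is the cone of a quasi-isomorphism, hence exact. So $\widetilde\cU$ is an $\cF^0$-torsor over $S$. Define
\begin{equation}
\cW_p=\tfrac12\Omega(\psi,\varphi)+\tfrac12\Omega(\tilde p,\psi)+\tfrac12b(\lambda,\lambda).
\end{equation}
Here $\tilde p$ is the constant jet $p$ in any formal trivialization of $P$ at $\infty$ that extends the framing. Another choice changes $\tilde p$ by $t\xi p+O(t^2)$ with $\xi\in\g$. This changes $\Omega(\tilde p,\psi)$ by $\pm\omega(\xi p,p)=0$, so $\cW_p$ is well defined.

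Consider a first-order deformation, denoted by a dot and written in such a trivialization. Since $\psi-\tilde p$ and $\dot\psi$ lie in $\cL'$, we have $\Omega(\tilde p,\dot\psi)=\Omega(\psi,\dot\psi)$. So the first two terms of $\cW_p$ vary by
\begin{equation}\label{eq:variation}
\tfrac12\Omega(\varphi,\dot\varphi)+\tfrac12\Omega(\dot\varphi+\dot\psi,\ \varphi-\psi).
\end{equation}

\emph{Step 3: derivatives along the fibers.} In the direction $v\in\cF^0$ the first term of \eqref{eq:variation} vanishes, because $\cL$ is isotropic. By \eqref{eq:homotopy}, the derivative of $\cW_p$ is $\langle\bar v,\bar\lambda\rangle$. Hence $\cW_p$ is $\mathcal I$-invariant and descends to the $\cE$-torsor $\cU=\widetilde\cU/\mathcal I$. Its fiberwise critical locus is $\{\bar\lambda=0\}/\mathcal I$. Since $\delta$ identifies $\mathcal I$ with the kernel of $\lambda\mapsto\bar\lambda$, this is isomorphic to $\{\lambda=0\}\subset\widetilde\cU$. That is the stack of pairs $(P,\varphi)$ with $P\in S$, $\varphi\in H^0(M_P)$ and $\varphi(\infty)=p$.

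\emph{Step 4: the remaining derivatives.} Take such a pair over a finitely generated $\CC$-algebra $R$. It lies in $\Crit(\cW_p)$ if and only if the variation of $\cW_p$ vanishes on all its lifts to $R[\epsilon]$-points of $\widetilde\cU$. Fix a trivialization of $P$ over $R[[t]]$ extending the framing. A deformation of $P$ with this trivialization is obtained by changing the gluing to $P|_{\mathbb A^1_R}$ by $1+\epsilon\xi$, with $\xi\in\g\otimes R((t))$. Every $\xi$ occurs, and every deformation lifts to $\widetilde\cU$ by smoothness.

For any lift, $\dot\varphi=\xi\varphi+\varphi'$ with $\varphi'$ a section of $M_P$ over $\mathbb A^1_R$. As $\omega(\varphi,\varphi')\in R[z]$, it contributes no residue. Since $\lambda=0$, the term $b(\lambda,\lambda)$ has zero variation, and \eqref{eq:variation} gives
\[
\dot\cW_p=\tfrac12\Res_\infty\omega(\varphi,\xi\varphi)\,dz=\Res_\infty\langle\mu(\varphi),\xi\rangle\,dz .
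\]
This vanishes for all $\xi$ if and only if the expansion of $\mu(\varphi)$ at $\infty$ vanishes, that is, if and only if $\mu(\varphi)=0$. So $\Crit(\cW_p)\simeq\Map^p|_S$.
\end{proof}

\subsection{From a potential to a \texorpdfstring{$K$}{K}-theory class}\label{sec:obs}

We return to general $(C,D)$. The next lemma uses only the classical structure of the quasimap space. It rests on the fact, familiar from \cite{BF}, that the cotangent sheaf determines both cohomology sheaves of a symmetric obstruction theory.

\begin{lemma}\label{lem:norm}
Let $Y$ be a smooth stack on which coherent sheaves have finite resolutions by vector bundles, with a map $Y\to\QM^p_d(X)$. If $\QM^p_d(X)$ is a critical locus, then
\[
\bigl[R\pi_*(M_0\otimes\hbar^{1/2})_P(-D)\bigr]=y-y^\vee\quad\text{for some }y\in K_0(Y).
\]
\end{lemma}

\begin{proof}
Let $F$ be the pullback to $Y$ of the cotangent sheaf of $\QM^p_d(X)$. Suppose that a complex $\mathbb E$ on $Y$ has amplitude $[0,1]$, with $\mathbb E^\vee\simeq\mathbb E[1]$ and $H^0(\mathbb E^\vee)=F$. Then $H^1(\mathbb E)=F$ and $H^0(\mathbb E)=\mathcal{H}om(F,\cO_Y)$, so $[\mathbb E]\in K_0(Y)$ depends only on $F$.

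This applies to the pullback of \eqref{eq:tangent}. If $\QM^p_d(X)=\Crit(f)$ in a smooth Deligne--Mumford stack $\cU$, it also applies to the pullback of the Hessian complex $[T_\cU\to T_\cU^\vee]$. So $[\mathbb T]=[T_\cU]-[T_\cU]^\vee$ on $Y$. By Serre duality, the two outer terms of \eqref{eq:tangent} together contribute a class of the form $y-y^\vee$. So does the second summand of \eqref{eq:normal}. The lemma follows by subtraction.
\end{proof}

In large degree there are enough quasimaps to turn this into a topological condition.

\begin{prop}\label{prop:top}
Suppose either that we are on the based line and $p\in M_+$, or that $D=0$ and $M_+$ contains a stable point. Assume that $\QM^p_{k\zeta}(X)$ is a critical locus for infinitely many $k>0$. Let $Z$ be a connected finite CW complex and $P$ a topological $G$-bundle on $Z\times C$, trivialized on $Z\times D$ and of type $0$ along $C$. Then there is $y\in K^0(Z)$ such that
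\begin{enumerate}
\item[(i)] $\ch(y-y^\vee)=\int_C\ch((M_0)_P)$;
\item[(ii)] $\ch(y)$ lies in the $\mathbb Q$-subalgebra of $H^*(Z;\mathbb Q)$ generated by the K\"unneth components of the characteristic classes of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Bun^0$ be the component of $\Bun_G(C,D)$ of type $0$. We use three facts from \cite{AB}. Its homotopy type is the corresponding component of the space of maps $C\to BG$, pointed if $D=\infty$. Its rational cohomology is generated by the K\"unneth components of the universal characteristic classes. Only finitely many Harder--Narasimhan strata have codimension below a given bound.

Fix $n>\dim Z$, a quasi-compact open $S\subset\Bun^0$ whose complement has codimension at least $n$, and distinct points $c,c_1,\dots,c_n$ outside $D$. For $Q\in S$ let $Q(k)$ be its twist by the central bundle $\zeta(\cO(kc))$. For large $k$,
\[
H^1\bigl((M_+)_{Q(k)}(-D-c_1-\dots-c_n)\bigr)=0\qquad\text{for all }Q\in S.
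\]
Choose such a $k$ for which $\QM^p_{k\zeta}(X)$ is a critical locus. The pairs $(Q,\varphi)$ with $\varphi\in H^0((M_+)_{Q(k)})$ and $\varphi|_D=p$ form an affine bundle over $S$. Let $Y$ be the open part where $\varphi$ is generically stable. Evaluation at $c_1,\dots,c_n$ is surjective, and outside $Y$ none of these $n$ values is stable. So the complement of $Y$ has codimension at least $n$.

It follows that $Y\to\Bun^0$ is $(2n-1)$-connected. Hence the classifying map of $P$ lifts up to homotopy to $Y$, and $Y$ has the cohomology of $\Bun^0$ in degrees up to $\dim Z$. Since $\mu$ vanishes on $M_+$, the pairs $(Q(k),\varphi)$ define a map $Y\to\QM^p_{k\zeta}(X)$. Pull the class $y$ of Lemma \ref{lem:norm} back to $Z$. It satisfies (ii). Riemann--Roch gives (i), because $(M_0)_{Q(k)}=(M_0)_Q$ and $\hbar^{1/2}(-D)$ is a square root of $K_C$.
\end{proof}

\subsection{Two test families}\label{sec:tests}

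For each converse it remains to find a pair $(Z,P)$ for which no class $y$ satisfies (i) and (ii).

\subsubsection{The based line}

\begin{proof}[Proof of Theorem \ref{thm:line}(b)]
\emph{Step 1: a subgroup.} For a simply connected compact group $H$, let $I\subset R(H)$ be the augmentation ideal. Write $dU\in I/I^2$ for the class of $U-\dim U$. We claim that there is $H\to G$ such that all representations of $H$ are self-dual and $dM_0\not\equiv0\pmod2$.

Choose $i$ with $a_i(M)\neq0$, and take the compact form of the simple factor of $G^{sc}$ that acts nontrivially on $V_i$. This works unless the factor has representations that are not self-dual. In types $D_{2l+1}$ and $E_6$ no fundamental representation is symplectic. So the only remaining case is $SU(2l)$ with $V_i=\Lambda^l$ and $l$ odd. There $dM_0=\sum_jc_j\,d\Lambda^j$ with $c_j=c_{2l-j}$ and $c_l$ odd. Take $H=Sp(l)\subset SU(2l)$. Then $R(H)=\ZZ[\Lambda^1,\dots,\Lambda^l]$ and $dM_0\equiv d\Lambda^l\not\equiv0$. This proves the claim.

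\emph{Step 2: the flag manifold.} Let $T\subset H$ be a maximal torus, with Weyl group $\mathsf W$. In the rest of the proof $V_i$, $\varpi_i$ and $\rho^\vee$ refer to $H$. By \cite{Pi},
\[
K(H/T)=R(T)/(V_i-\dim V_i)_i .
\]
Steinberg \cite{St} gives a $\ZZ$-basis of this ring indexed by $w\in\mathsf W$. Its elements are $e^{w\nu_w}$, where $\nu_w$ is the sum of the $\varpi_i$ such that $w\alpha_i<0$. Take $w\ne1$ of minimal length modulo the stabilizer of $\varpi_i$; then $\nu_w=\varpi_i$. So $1$ and the $e^\nu$ with $\nu\in\mathsf W\varpi_i\smallsetminus\{\varpi_i\}$, for all $i$, are distinct basis elements.

For a virtual representation $U$ with weight multiplicities $m_\nu$, put
\[
u(U)=\sum_\nu m_\nu\langle\nu,\rho^\vee\rangle e^\nu\quad\text{modulo constants.}
\]
This lies in $K(H/T)/\ZZ$, because $\sum m_\nu e^\nu$ is constant and, for irreducible $U$, the numbers $\langle\nu,\rho^\vee\rangle$ differ by integers. By the Leibniz rule, $u(U)$ depends only on $dU$. The orbit sums of the $\varpi_i$ are polynomial generators of $R(H)$, so they give a basis of $I/I^2$. The map $u$ sends the $i$th one to
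\[
\sum_{\nu\in\mathsf W\varpi_i\smallsetminus\{\varpi_i\}}\langle\nu-\varpi_i,\rho^\vee\rangle e^\nu ,
\]
in which $e^{\varpi_i-\alpha_i}$ has coefficient $-1$. So $u$ is injective modulo $2$, and $u(M_0)\not\equiv0\pmod2$.

Grade $R(T)$ by the parity of $\langle\nu,2\rho^\vee\rangle$. Each $V_i$ is homogeneous, and the odd ones are symplectic, hence of even dimension. The grading therefore descends to $K(H/T)/2$. Let $\partial$ be the projection to the odd part. In characteristic $2$ this is a derivation.

Orthogonal irreducible representations of $H$ have even multiplicity in $M_0$. For a symplectic irreducible $U$, the class $u(U)$ has the odd representative $\sum m_\nu(\langle\nu,\rho^\vee\rangle-\frac12)e^\nu$. So modulo $2$ the nonzero class $u(M_0)$ has an odd representative, and
\begin{equation}\label{eq:nonzero}
\partial u(M_0)\ne0 .
\end{equation}

\emph{Step 3: the family.} Let $Z=H/T\times H/T$. Define $P$ on $Z\times\PP^1$ by the clutching loops
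\[
s\longmapsto\exp(2\pi i s\operatorname{Ad}_g\rho^\vee)\exp(-2\pi i s\operatorname{Ad}_h\rho^\vee),\qquad 0\le s\le1,
\]
for $(gT,hT)\in Z$. These are based loops in $H$, since $\exp(2\pi i\rho^\vee)$ is central.

Let $U$ be irreducible, with all $\langle\nu,\rho^\vee\rangle$ in $q+\ZZ$. In $U$ the loop is the product of $\sum_\nu e^{2\pi is(\langle\nu,\rho^\vee\rangle-q)}\Pi_\nu(g)$ and the inverse of the same expression in $h$, where $\Pi_\nu(g)$ is the orthogonal projection to $gU_\nu$. Clutching is additive in $K$-theory. So, with a suitable orientation of the equator,
\[
\int_{\PP^1}\ch(U_P)=\ch\bigl(u(U)\otimes1-1\otimes u(U)\bigr).
\]
The ring $H^*(BH;\mathbb Q)$ is generated by the classes $\ch_j(U)$, and only even $j$ occur because every $U$ is self-dual. So the algebra in (ii) lies in the one generated by the classes $c\otimes1-1\otimes c$ with $\deg c\equiv2\pmod4$. On this algebra the exchange $\tau$ of the two factors acts by $(-1)^j$ in degree $2j$, and restriction to the diagonal $\Delta$ kills all positive degrees.

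Suppose that $y$ satisfies (i) and (ii). As $K(Z)=K(H/T)\otimes K(H/T)$ is torsion free,
\[
y^\vee=\tau y,\qquad y|_\Delta\in\ZZ,\qquad y-\tau y=u(M_0)\otimes1-1\otimes u(M_0).
\]
Apply the map $\Phi:K(Z)\to K(H/T)/2$, $\Phi(x\otimes x')=\partial(x)x'$, to the last equation. Since $\partial$ is a derivation, the left side gives $\partial(y|_\Delta)=0$. The right side gives $\partial u(M_0)$, contradicting \eqref{eq:nonzero}. By Proposition \ref{prop:top}, the space $\QM^p_{k\zeta}(X)$ is a critical locus for only finitely many $k>0$.
\end{proof}

\subsubsection{Positive genus}

\begin{proof}[Proof of Theorem \ref{thm:curves}(b)]
Write $M_0=\bigoplus_iV(\nu_i)\ne0$. The $\nu_i$ are distinct and satisfy $w_0\nu_i=-\nu_i$, where $w_0$ is the longest element of the Weyl group of $G$. Put $\lambda=2\rho^\vee+2\lambda'$, with $\lambda'$ a dominant cocharacter such that $w_0\lambda'=-\lambda'$. Such $\lambda'$ are Zariski dense in the $(-1)$-eigenspace of $w_0$, so we can arrange that the odd integers $\langle\nu_i,\lambda\rangle$ are distinct. Let $m_j$ be the multiplicity of the weight $j$ of $\lambda$ in $M_0$. Since $\lambda$ is strictly dominant, the largest weight is odd and has multiplicity one. Thus
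\[
F(x)=\sum_jj^2m_jx^j
\]
is nonzero in $\mathbb F_2[x^{\pm1}]$. Choose $n$ such that $(x-1)^{n+1}$ does not divide it there.

Let $Z=S^1\times S^1\times\CC\PP^n$, with standard cohomology generators $e_1,e_2,h$. Since $C$ has positive genus, there are $f_1,f_2\in H^1(C;\ZZ)$ with $\int_Cf_1f_2=1$. Let $L$ be the line bundle on $Z\times C$ with $c_1(L)=h+e_1f_1+e_2f_2$, and let $P=\lambda(L)$. We have
\[
K^0(Z)=\ZZ[x^{\pm1}]/(x-1)^{n+1}\otimes(\ZZ\oplus\ZZ\beta),\qquad \ch x=e^h,\quad\ch\beta=-e_1e_2 .
\]
Since $\int_C\ch(L^j)=-j^2e^{jh}e_1e_2$, condition (i) says that $y-y^\vee=F(x)\beta$.

As $-\lambda$ is conjugate to $\lambda$, the characteristic classes of $P$ are even polynomials in $c_1(L)$. Their K\"unneth components are therefore invariant under $(e_1,e_2,h)\mapsto(-e_1,-e_2,-h)$. If $y=y_0+y_1\beta$ satisfies (ii), then $\ch y_0$ and $\ch y_1$ are even in $h$, so $y_0$ and $y_1$ are self-dual. Since $\beta^\vee=-\beta$, we get $y-y^\vee=2y_1\beta$. This contradicts the choice of $n$, and Proposition \ref{prop:top} finishes the proof.
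\end{proof}

\subsubsection{Examples}

\emph{Adding flavors.} Given any $(G,M)$, choose a faithful representation $G\subset SL(U)$. Let $\widehat G=G\times\mathbb G_m$ act on $N=\End(U)$ by left multiplication and scaling. Put $\widehat M=M\oplus N\oplus N^\vee$, and let $\theta$ and $\zeta$ be the projection to and the inclusion of $\mathbb G_m$. The point $p=(0,\mathrm{id},0)\in\widehat M_+$ is stable. Indeed, if $s^k\lambda(s)$ has a limit in $\End(U)$, then $k\ge0$, with equality only for trivial $\lambda$, because the weights of $\lambda$ sum to zero. Also $\widehat M_0=M_0$. So the based quasimap spaces for $(\widehat G,\widehat M)$ are all critical loci if and only if $a(M)=0$. The unbased ones on a given curve of positive genus are all critical loci if and only if $M$ is of cotangent type.

\emph{Binary forms.} For $SL_2$, expand characters at $\operatorname{diag}(e^s,e^{-s})$. That of $\CC^2$ is $2+s^2+\cdots$, and that of $\Sym^n\CC^2$ is $n+1+\binom{n+2}{3}s^2+\cdots$. Hence $a(\Sym^n\CC^2)=\binom{n+2}3\bmod2$, which is nonzero exactly when $n\equiv1\pmod4$. With the previous paragraph, this proves Theorem \ref{thm:example}.

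\emph{Orthosymplectic quivers.} By \eqref{eq:rules}, the representation $\CC^{2m}\otimes\CC^{2n}$ of $Sp_{2m}\times SO_{2n}$ has $a=0$. So does the representation $\CC^2\otimes\CC^2\otimes\CC^2$ of $SL_2^3$. Theorem \ref{thm:line}(a) applies to all sums of such representations and representations of cotangent type. In general these sums are not of cotangent type, so the criterion for the based line is strictly weaker than the one in positive genus.

\emph{Obstructions without an anomaly.} The representation $\Lambda^3\CC^6$ of $SL_6$ and the $56$-dimensional representation of $E_7$ are symplectic and fundamental, so they have $a\ne0$. Both groups have $\pi_4=0$, so the anomaly cancellation condition of \cite{BDFRT} holds. After adding flavors, their quasimap spaces based at $(0,\mathrm{id},0)$ are nevertheless not critical loci in large degree.

\end{document}
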